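\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\Bir}{\mathrm{Bir}}
\newcommand{\NS}{\mathrm{NS}}
\DeclareMathOperator{\rank}{rank}

\title[Involutions of manifolds of $OG10$ type via theta series]{Symplectic Birational Involutions of manifolds of $OG10$ type via theta series}
\author{Claude}
\date{Autonomous unpublished manuscript}

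\begin{document}

\begin{abstract}
We give a short proof, with no computer calculation, of the classification of symplectic birational involutions of manifolds of $OG10$ type due to Marquand and Muller. One technique covers all cases: we compare the theta series of a $2$-elementary lattice, of its dual and of its shadow. This replaces the Leech lattice, the theory of cubic fourfolds and the enumeration of twelve genera. It also gives direct constructions of the two coinvariant lattices that were found by enumeration.
\end{abstract}
\maketitle

\section{Introduction}

Finite groups of symplectic automorphisms of $K3$ surfaces were determined by Mukai \cite{Muk88}. Since Kond\=o's proof of that result \cite{Kon98}, the usual way to study such groups, also in higher dimension, has been to transfer their action to a Niemeier lattice or to the Leech lattice. Deformations of O'Grady's tenfold \cite{OG99}, called manifolds of $OG10$ type, have no nontrivial symplectic automorphisms of finite order \cite{GGOV24}, but they may have birational ones. Marquand and Muller classified the involutions among these in \cite{MM25a}, and the finite groups in \cite{MM25b}. Both classifications rely on a computer.

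In this paper, we prove the first of them by hand. The second cohomology of a manifold of $OG10$ type is isometric to
\[\Lambda:=U^3\oplus E_8(-1)^2\oplus A_2(-1)\]
by \cite{Rap08}, so its discriminant group $A_\Lambda$ has order $3$. For an involution of $\Lambda$, we write $\Lambda_+$ for the invariant lattice and $\Lambda_-$ for the coinvariant lattice.

\begin{theorem}[{\cite[Theorem 1.1]{MM25a}}]\label{main}
Let $f$ be a symplectic birational involution of a manifold $X$ of $OG10$ type. Then the action of $f$ on $H^2(X,\bZ)\cong\Lambda$ is described by one of the following rows.
\begin{center}
\small\renewcommand\arraystretch{1.3}
\begin{tabular}{lllll}
\toprule
 & $\Lambda_+$ & $\Lambda_-$ & $\rank\Lambda_-$ & Action on $A_\Lambda$\\
\midrule
$(1)$ & $U^3\oplus D_4(-1)^3$ & $E_6(-2)$ & $6$ & nontrivial\\
$(2)$ & $U^3\oplus A_2(-1)\oplus E_8(-2)$ & $E_8(-2)$ & $8$ & trivial\\
$(3)$ & $U^2\oplus A_1\oplus A_1(-1)\oplus E_8(-2)$ & $M(-1)$ & $10$ & nontrivial\\
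$(4)$ & $U(2)^2\oplus A_1\oplus A_1(-1)\oplus E_6(-2)$ & $D_{12}^+(-2)$ & $12$ & trivial\\
$(5)$ & $\langle2\rangle^3\oplus\langle-2\rangle^9$ & $G_{12}$ & $12$ & nontrivial\\
$(6)$ & $\langle2\rangle^3\oplus\langle-2\rangle^5$ & $G_{16}$ & $16$ & nontrivial\\
\bottomrule
\end{tabular}
\end{center}
Each row describes exactly one conjugacy class of involutions in $O(\Lambda)$, and this class is induced by a symplectic birational involution of some manifold of $OG10$ type.
\end{theorem}

Here $M$ and $G_{12}(-1)$ are the orthogonal complements of $A_2(2)$ in $D_{12}^+(2)$ and in $(E_7^2)^+(2)$ respectively. The lattice $G_{16}$ is obtained from the Barnes--Wall lattice (Definition \ref{def:G}). In Appendix \ref{app} we match these descriptions with those of \cite{MM25a}, and correct the index printed there in the description of $M$.

The original proof has three parts. It obtains rows (2) and (4) from the involutions of the Leech lattice. It obtains rows (1) and (3) from the period map and the involutions of cubic fourfolds \cite{Mar23}. To find rows (5) and (6), and to show that nothing else occurs, it enumerates by computer the $13565$ isometry classes in twelve genera. We know of no earlier proof that avoids this enumeration.

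Our proof uses none of these three ingredients. First, we attach to each involution a positive definite $2$-elementary lattice $K$ without roots. It is $\Lambda_-(-1)$ if the action on $A_\Lambda$ is trivial, and an index $3$ overlattice of $\Lambda_-(-1)\oplus A_2(2)$ otherwise.

Secondly, we observe that the theta series of $K$, of $K^*$ and of one coset of $K$, its shadow, are all encoded by a single polynomial of degree at most $5$. Their coefficients are nonnegative, and this leaves very few possibilities (Theorem \ref{thm:lattice}).

Thirdly, we read off $\Lambda_-$ (Theorems \ref{thm:trivial} and \ref{thm:nontrivial}). In five cases $K$ is a rescaled unimodular lattice of rank at most $14$, and Kneser showed that only three of these are available. In the sixth case $K$ has rank $18$, and removing two unit vectors from an overlattice of $K$ leads to the Barnes--Wall lattice.

The tools are classical. Shadows of lattices are due to Conway and Sloane (see \cite{CS98,RS98}), and our use of them is modelled on that of Elkies for unimodular lattices \cite{Elk95}. Weighting a theta series by a harmonic quadratic polynomial in order to control a root system is Venkov's method \cite[Chapter 18]{CS99}. Gluing with $A_2(2)$ is a variant of the gluing with $E_6$ used by Laza and Zheng \cite{LZ22}; indeed $A_2(2)$ is the coinvariant lattice of the diagram involution of $E_6$. In a related spirit, sphere packing bounds are used to rule out symplectic automorphisms in \cite{GGOV24,FWZ26}.

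\begin{remark}
The table in \cite{MM25a} has one more column. It records that rows (1)--(3) arise from cubic fourfolds through the construction of \cite{LSV17}, and that no such construction was known for the other rows. This is the subject of a separate result \cite[Theorem 5.1]{MM25a}, which we neither use nor reprove.
\end{remark}

\subsection*{Outline}
Section \ref{sec:prelim} reduces the problem to lattice theory and constructs $K$. Section \ref{sec:theta} contains the theta series argument. We determine $\Lambda_-$ in Section \ref{sec:trivial} for the trivial action on $A_\Lambda$, and in Section \ref{sec:nontrivial} for the nontrivial one. In Section \ref{sec:exist} we prove existence and uniqueness up to conjugacy. Appendix \ref{app} only compares notation with \cite{MM25a}.

\subsection*{Notations}
Lattices are even unless we call them integral or unimodular, in which case they may be odd. Root lattices are positive definite, and $L(n)$ is $L$ with its form multiplied by $n$. The \emph{norm} of a vector $x$ is $x^2=x\cdot x$, and a \emph{root} is a lattice vector of norm $2$. We write $q_L\colon A_L=L^*/L\to\mathbb{Q}/2\bZ$ for the discriminant form. A finite quadratic form is \emph{$2$-elementary} of \emph{length} $a$ if its group is $(\bZ/2\bZ)^a$. We then put $\delta=0$ if all its values are integers, and $\delta=1$ otherwise. The same terms apply to $L$ through $q_L$.

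\section{Preliminaries}\label{sec:prelim}

Section \ref{ss:lattices} lists the standard facts on lattices that we need. In Section \ref{ss:torelli} we recall which involutions of $\Lambda$ come from geometry, and in Section \ref{ss:disc} we construct the lattice $K$.

\subsection{Lattices}\label{ss:lattices}
We use freely the description of overlattices by isotropic subgroups of the discriminant group \cite[\S\S1.4--1.5]{Nik80}, together with the following facts.

\begin{enumerate}
\item[(L1)] If $L$ has signature $(t_+,t_-)$, then $q_L$ has signature $t_+-t_-$ modulo $8$. In particular, no even unimodular lattice has signature $(7,3)$. A $2$-elementary form is determined by its length, $\delta$ and signature modulo $8$, and the signature is divisible by $4$ if $\delta=0$ \cite[\S1.3, \S1.11, \S3.6]{Nik80}.
\item[(L2)] Let $T$ be indefinite. Suppose that for each odd prime $p$ the $p$-part of $A_T$ has length at most $\rank T-2$. Suppose also that the $2$-part has length less than $\rank T$, or that $U(2)$ is an orthogonal summand of $T$. Then $T$ is determined by its signature and $q_T$, and $O(T)\to O(q_T)$ is surjective \cite[Theorem 1.14.2]{Nik80}.
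\item[(L3)] The nonzero positive definite unimodular lattices of rank at most $14$ without vectors of norm $1$ are $E_8$, $D_{12}^+$ and $(E_7^2)^+$. Their root systems are $E_8$, $D_{12}$ and $E_7^2$ \cite{Kne57}, \cite[Table 16.7]{CS99}.
\end{enumerate}

Each lattice in (L3) has a single orbit of sublattices $A_2$. Indeed, the Weyl group of an irreducible $ADE$ root system is transitive on its subsystems $A_2$, and an isometry of $(E_7^2)^+$ exchanges the two components. So $M$ and $G_{12}$ are well defined. In $E_8$ the complement of $A_2$ is $E_6$.

Let $C\subset\bF_2^{16}$ be the Reed--Muller code of affine functions on $\bF_2^4$. Up to a permutation of the coordinates, it is the only binary linear code of length $16$, dimension $5$ and minimum weight at least $8$ (see \cite{vT80}). The \textbf{Barnes--Wall lattice} is
\[BW_{16}:=\Big\{\tfrac1{\sqrt2}\,x \;:\; x\in\bZ^{16},\ x\bmod 2\in C,\ \textstyle\sum x_i\equiv0\bmod4\Big\}.\]
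It is $2$-elementary of determinant $2^8$ with $\delta=0$, it has minimum $4$ and $4320$ minimal vectors, and $BW_{16}^*\cong BW_{16}(1/2)$ \cite[Chapter 4, \S10]{CS99}, \cite{Que95}.

\begin{lemma}\label{lem:trans}
The vectors of norm $3$ in $BW_{16}^*$ form a single orbit under $O(BW_{16})$.
\end{lemma}
\begin{proof}
It is equivalent to treat the vectors $x/\sqrt2$ of norm $6$ in $BW_{16}$. Such an $x$ has eight entries $\pm1$ on an affine hyperplane $H\subset\bF_2^4$, one entry $\pm2$ outside $H$, and no other nonzero entry. The affine group is transitive on these configurations of nine positions. Two vectors with the same configuration differ by sign changes, an even number of which lie in $H$. Since $H$ is the only nonzero word of $C$ supported on the nine positions, any such pattern is the restriction of a word of $C^\perp$. Changing signs along a word of $C^\perp$ preserves $BW_{16}$.
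\end{proof}

\begin{definition}\label{def:G}
Let $h\in BW_{16}^*$ have norm $3$, let $Y:=BW_{16}+\bZ h$, and let $Y_h$ be the orthogonal complement of $h$ in the integral lattice $Y$. We define $G$ to be the sublattice of vectors of even norm in $\bZ c\oplus Y_h$, where $c^2=1$, and we put $G_{16}:=G(-1)$.
\end{definition}

By Lemma \ref{lem:trans}, the isometry class of $G$ does not depend on $h$.

\subsection{Torelli Theorem}\label{ss:torelli}
Let $X$ be a manifold of $OG10$ type with symplectic form $\sigma$, and identify $H^2(X,\bZ)$ with $\Lambda$. A birational (that is, bimeromorphic) transformation of $X$ is \textbf{symplectic} if it fixes $\sigma$. Put
\[\mathcal W:=\{v\in\Lambda: v^2=-2\}\cup\{v\in\Lambda: v^2=-6,\ v\cdot\Lambda\subset3\bZ\}.\]
The hyperplanes $v^\perp$ with $v\in\mathcal W\cap\NS(X)$ cut the positive cone of $X$ into convex open chambers. One of them, $\mathcal E(X)$, contains the K\"ahler cone. An orientation preserving Hodge isometry of $\Lambda$ comes from $\Bir(X)$ exactly when it preserves $\mathcal E(X)$; this combines \cite[\S5]{Mar11}, \cite[Theorem 5.4]{Ono22} and \cite[Proposition 3.1]{MO22}. The action of $\Bir(X)$ on $\Lambda$ preserves the orientation, and it is faithful \cite[Theorem 3.1]{MW17}.

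\begin{definition}
A lattice $N$ is \textbf{admissible} if it is positive definite, has no roots, and contains no vector $v$ with $v^2=6$ and $v\cdot N\subset3\bZ$.
\end{definition}

The next criterion is well known (compare \cite{GOV23,MM25a}).

\begin{theorem}\label{thm:torelli}
An involution $\iota\in O(\Lambda)$ is induced by a symplectic birational involution of some manifold of $OG10$ type if and only if $\Lambda_-(-1)$ is admissible.
\end{theorem}
\begin{proof}
Since $2\Lambda\subset\Lambda_+\oplus\Lambda_-$, admissibility means that $\Lambda_-$ is negative definite and disjoint from $\mathcal W$.

Suppose that $\iota$ is induced, and let $\kappa$ be a K\"ahler class. Then $\kappa+\iota\kappa\in\mathcal E(X)$. Together with $\operatorname{Re}\sigma$ and $\operatorname{Im}\sigma$, this class spans a positive $3$-space orthogonal to $\Lambda_-$. Thus $\Lambda_-$ is negative definite, lies in $\NS(X)$, and does not meet $\mathcal W$.

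Conversely, suppose that $\Lambda_-(-1)$ is admissible. By surjectivity of the period map \cite[Theorem 8.1]{Huy99}, a very general period in $\Lambda_+\otimes\bC$ belongs to a manifold $X$, and $\NS(X)=\Lambda_-$. Then $\mathcal E(X)$ is the whole positive cone. As $\iota$ fixes $\sigma$ and a positive $3$-space, it comes from a symplectic $f\in\Bir(X)$. By faithfulness, $f$ is an involution.
\end{proof}

\subsection{Discriminant action}\label{ss:disc}
Given an involution $\iota\in O(\Lambda)$ with $\Lambda_-$ negative definite, we always write
\[N:=\Lambda_-(-1),\qquad T:=\Lambda_+(-1),\qquad r:=\rank N.\]
Thus $1\le r\le21$, and $T$ has signature $(21-r,3)$. The discriminant form of $\Lambda(-1)$ is $q_{A_2}$, whose nonzero elements have norm $2/3$ modulo $2$.

\begin{lemma}\label{lem:disc}
The $2$-parts of $q_N$ and $q_T$ are $2$-elementary of the same length $a\le24-r$, and $\Lambda(-1)$ is obtained from $N\oplus T$ by gluing along an anti-isometry between them. The odd parts of $(q_N,q_T)$ are $(0,q_{A_2})$ if $\iota$ acts trivially on $A_\Lambda$, and $(q_{A_2},0)$ otherwise.
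\end{lemma}
\begin{proof}
The lattice $\Lambda\otimes\bZ_2$ is unimodular, so both $2$-parts are identified with $\Lambda/(\Lambda_+\oplus\Lambda_-)$, with opposite forms. This group is killed by $2$, and its length is at most $\rank T$. For odd $p$, the lattice $\Lambda\otimes\bZ_p$ is the direct sum of its eigenlattices. Hence $A_\Lambda$ is the direct sum of the odd parts of $A_N$ and $A_T$, on which $\iota$ acts by $-1$ and $+1$ respectively.
\end{proof}

When the action is nontrivial, we remove the $3$-part of $q_N$ by gluing. Let $u_1,u_2$ be unit vectors in a Euclidean plane with $u_1\cdot u_2=-\frac12$, so that $2u_1,2u_2$ is a basis of $A_2(2)$. The $2$-part of the discriminant form of $A_2(2)$ is generated by $u_1,u_2$ and has $\delta=0$. The $3$-part is generated by $w:=\frac23(u_1+2u_2)$, of norm $4/3$.

\begin{lemma}\label{lem:K}
Let $N$ be positive definite, with $q_N$ the sum of $q_{A_2}$ and a $2$-elementary form of length $a$. Let $\gamma\in N^*$ generate the $3$-part of $A_N$, and put
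\[K:=\big(N\oplus A_2(2)\big)+\bZ(\gamma+w).\]
Then $K$ is a $2$-elementary lattice of length $a+2$, we have $u_1,u_2\in K^*$, and $N$ is the orthogonal complement of $A_2(2)$ in $K$. Moreover, $K$ has no roots if and only if $N$ is admissible.
\end{lemma}
\begin{proof}
The class of $\gamma+w$ is isotropic of order $3$. So $K$ is even, and $q_K$ is the $2$-part of $q_N\oplus q_{A_2(2)}$. This gives the first assertions.

A root of $N\oplus A_2(2)$ lies in $N$. Up to sign, any other root of $K$ is $x+y$ with $x\in\gamma+N$ and $y\in w+A_2(2)$. Here $x^2\equiv2/3$ and $y^2\equiv4/3$ modulo $2$, so $x^2=2/3$. Then $v=3x\in N$ satisfies $v^2=6$ and $v\cdot N\subset3\bZ$. Conversely, for any such $v$ we have $v/3\in\pm\gamma+N$, so one of $v/3\pm w$ is a root of $K$.
\end{proof}

\section{\texorpdfstring{$2$}{2}-elementary lattices without roots}\label{sec:theta}

Throughout this section, $K$ is a positive definite $2$-elementary lattice without roots, of rank $k\le23$ and determinant $2^{k-2s}$. The number $s$ is a nonnegative integer, because $K/2K^*$ has dimension $2s$ over $\bF_2$ and carries a nondegenerate alternating form. Since $2K^*\subset K$, norms in $K^*$ lie in $\frac12\bZ$, and the norm $\frac12$ does not occur. The map $z\mapsto z^2\bmod\bZ$ is a character of $A_K$. Therefore the \textbf{shadow}
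\[S:=\{y\in K^*: y\cdot z\equiv z^2\bmod\bZ\ \text{ for all } z\in K^*\}\]
is a coset of $K$, equal to $K$ exactly when $\delta=0$. We write $S_t$ for the set of its vectors of norm $t$. Our aim is the following result.

\begin{theorem}\label{thm:lattice}
Let $K$ be as above.
\begin{enumerate}
\item If $k\le15$, then $s=0$.
\item If $k\ge16$ and $s\ge k-12$, then $K\cong BW_{16}$.
\item Suppose that $k\ge16$, that $s\ge k-14$, and that $K^*$ contains unit vectors $u_1,u_2$ with $u_1\cdot u_2=-\frac12$. Then either
\begin{enumerate}
\item $k=16$, $s=2$ and $\delta=0$; or
\item $k=18$, $s=4$, $S_1\ne\varnothing$, and $S_1\cup S_3$ is orthogonal to $u_1$ and $u_2$.
\end{enumerate}
\end{enumerate}
\end{theorem}

In Section \ref{ss:theta} we derive linear relations between the numbers of short vectors in $K^*$ and $S$. In Section \ref{ss:proof} we deduce the theorem from them.

\subsection{Theta series}\label{ss:theta}
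For $\tau$ in the upper half plane, put $q^t=e^{\pi it\tau}$ and
\[\theta_2=\sum_{j\in\bZ}q^{(j+1/2)^2},\qquad\theta_3=\sum_{j\in\bZ}q^{j^2},\qquad\theta_4=\sum_{j\in\bZ}(-1)^jq^{j^2}.\]
These functions have no zeros, and $\theta_3^4=\theta_2^4+\theta_4^4$. The function
\[\lambda=\theta_2^4/\theta_3^4=16q-128q^2+704q^3-\cdots\]
identifies the quotient of the upper half plane by $\Gamma(2)$ with $\bC\setminus\{0,1\}$. We recall the transformation rules
\begin{align*}
\theta_3(-1/\tau)&=(\tau/i)^{1/2}\theta_3(\tau),&\lambda(-1/\tau)&=1-\lambda(\tau),\\
\theta_3(1-1/\tau)&=(\tau/i)^{1/2}\theta_2(\tau),&\lambda(1-1/\tau)&=1-1/\lambda(\tau)=-\theta_4^4/\theta_2^4.
\end{align*}
Let $P$ be a homogeneous harmonic polynomial of degree $d\in\{0,2\}$ on $K\otimes\bR$. Put $n=k+2d$ and
\[F=\sum_{y\in K}P(y)q^{y^2/2},\qquad F^*=2^s(-4)^{d/2}\sum_{y\in K^*}P(y)q^{2y^2},\qquad F^S=\sum_{y\in S}P(y)q^{y^2/2}.\]

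\begin{lemma}\label{lem:poly}
There is a polynomial $p(x)=\sum p_jx^j$ of degree at most $n/4$ such that
\[F^*=\theta_3^n\,p(\lambda),\qquad F=\theta_3^n\,p(1-\lambda),\qquad F^S=\theta_2^n\,p(1-1/\lambda)=\sum_j(-1)^jp_j\,\theta_2^{n-4j}\theta_4^{4j}.\]
\end{lemma}
\begin{proof}
For a vector $c$ and $\operatorname{Re}t>0$, Poisson summation gives
\[\sum_{y\in c+K}P(y)e^{-\pi ty^2}=\frac{(-1)^{d/2}\,t^{-n/2}}{\sqrt{\det K}}\sum_{z\in K^*}e^{2\pi i\,c\cdot z}P(z)e^{-\pi z^2/t}.\]
Take $t=\tau/2i$, first with $c=0$ and then with $c\in S$. In the second case $e^{2\pi i\,c\cdot z}=(-1)^{2z^2}$. We obtain
\[F(\tau)=(\tau/i)^{-n/2}F^*(-1/\tau),\qquad F^S(\tau)=(\tau/i)^{-n/2}F^*(1-1/\tau).\]
Hence the holomorphic function $\varphi=F^*/\theta_3^n$ satisfies $\varphi(-1/\tau)=F/\theta_3^n$ and $\varphi(1-1/\tau)=F^S/\theta_2^n$.

Both $\varphi(\tau)$ and $\varphi(-1/\tau)$ are power series in $q$, so they have period $2$. This says that $\varphi$ is invariant under the two standard generators of $\Gamma(2)$. Thus $\varphi=p(\lambda)$ with $p$ holomorphic on $\bC\setminus\{0,1\}$, and the three formulas hold. Letting $\operatorname{Im}\tau\to\infty$ in them shows that $p$ is bounded near $0$ and $1$, and is $O(|x|^{n/4})$ near $\infty$.
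\end{proof}

Let $R$ be the set of vectors of norm $1$ in $K^*$. Put $\rho=|R|$, and let $\rho'$ be the number of vectors of norm $\frac32$ in $K^*$. From now on, $p_0,\dots,p_5$ denote the coefficients of the polynomial attached to $P=1$.

\begin{lemma}\label{lem:rel}
We have $(-1)^jp_j\ge0$ for $j=\lfloor k/4\rfloor$, and $p_j=0$ for larger $j$. With $l=24-k$,
\begin{align}
p_3+2p_4+3p_5&=(2^s-1)(2-k/8),\label{eq:A}\\
\rho+2(k-19)(k-20)+8&=2^{5-s}(l+8p_4+16p_5),\label{eq:B}\\
\rho'+2l\rho+8l+\tfrac43l(l-1)(l-2)&=2^{9-s}(8+l+8p_5).\label{eq:C}
\end{align}
\end{lemma}
\begin{proof}
For $j=\lfloor k/4\rfloor$, the coefficient of $q^{k/4-j}$ in $F^S$ is $(-1)^j2^{k-4j}p_j$, and it counts vectors. This gives the first assertion.

Since $K$ has no roots, $p(1-\lambda)=F/\theta_3^k=1-2kq+O(q^2)$. So $p(1)=1$ and $p'(1)=k/8$, and for every $i$ we get
\begin{equation}\label{eq:moment}
\textstyle\sum_j(i-j)\,p_j=i-k/8.
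\end{equation}
On the other hand, the formula for $F^*$ reads
\[p(\lambda)=2^s(1+2q)^{-k}(1+\rho q^2+\rho'q^3)+O(q^4).\]
Substituting $q=\mu+8\mu^2+84\mu^3+\cdots$, where $\mu=\lambda/16$, we find
\begin{gather*}
p_0=2^s,\qquad p_1=-2^{s-3}k,\qquad p_2=2^{s-8}\big(\rho+2k(k-7)\big),\\
p_3=2^{s-12}\big(\rho'-2(k-8)\rho-\tfrac43k(k-8)(k-13)\big).
\end{gather*}
The three relations are \eqref{eq:moment} for $i=2,3,4$, with these values inserted for $p_0,\dots,p_{i-1}$.
\end{proof}

\begin{lemma}\label{lem:harm}
Suppose that $16\le k\le19$. Then
\begin{equation}\label{eq:count}
|S_{k/2-8}|=2^{k-16}p_4,\qquad|S_{k/2-6}|=2^{k-15}(2^s-1)(k-16),
\end{equation}
and every homogeneous harmonic polynomial $P$ of degree $2$ satisfies
\begin{equation}\label{eq:harm}
\sum_{y\in S_{k/2-6}}P(y)+8\sum_{y\in S_{k/2-8}}P(y)+2^{k+s-18}\sum_{y\in R}P(y)=0.
\end{equation}
\end{lemma}
\begin{proof}
For $P=1$ we have $p_5=0$ and
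\[F^S=2^{k-16}q^{k/4-4}\big(p_4-16(p_3+2p_4)q+O(q^2)\big).\]
Together with \eqref{eq:A}, this gives \eqref{eq:count}.

For $d=2$, both $F$ and $F^*$ are $O(q^2)$. The polynomial of Lemma \ref{lem:poly} has degree at most $5$, so it equals $x^2(1-x)^2(\alpha+\beta x)$ for some $\alpha,\beta$. The coefficient of $q^2$ in $F^*$ gives $\sum_RP(y)=-2^{6-s}\alpha$. Further,
\[F^S=\theta_2^{k-16}(\theta_3\theta_4)^8(\alpha\theta_2^4-\beta\theta_4^4)=2^{k-16}q^{k/4-4}\big(-\beta+(16\alpha+8\beta)q+O(q^2)\big).\]
So the first two terms of \eqref{eq:harm} add up to $2^{k-12}\alpha$, and the third is $-2^{k-12}\alpha$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lattice}}\label{ss:proof}
Under the hypotheses of (3), the set $R$ contains the six vectors $\pm u_1,\pm u_2,\pm(u_1+u_2)$. Hence in that case
\begin{equation}\label{eq:hex}
\rho\ge6\qquad\text{and}\qquad\sum_{y\in R}(y\cdot u)^2\ge3\quad\text{for }u=u_1,u_2.
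\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
\textbf{Case 1:} $k\le15$. Here $p_4=p_5=0$ and $p_3\le0$, so \eqref{eq:A} forces $s=0$. This proves (1).

\textbf{Case 2:} $20\le k\le23$. Here $p_5\le0$. For $l=1,2,3,4$ we have $8l+\frac43l(l-1)(l-2)=2^{l+2}$, so \eqref{eq:C} gives
\[2l\rho+2^{l+2}\le2^{9-s}(8+l).\]
If $s\ge k-12=12-l$, this yields $32\le8+l$, which is false. If $s\ge k-14=10-l$, it yields $\rho\le2^{l-2}\le4$, contrary to \eqref{eq:hex}. So these ranks occur in neither (2) nor (3).

\textbf{Case 3:} $16\le k\le19$. Put $m=|S_{k/2-8}|$. For $k=16$ we have $m=1-\delta$, and for $k=17$ we have $m=0$. If $y\ne\pm y'$ lie in the same class of $A_K$, then $y\pm y'$ are nonzero vectors of $K$, and therefore
\begin{equation}\label{eq:par}
y^2+y'^2\ge4+2\,|y\cdot y'|.
\end{equation}
So $m\in\{0,2\}$ for $k=18,19$. Now \eqref{eq:B} and \eqref{eq:count} give the following values.
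\[\renewcommand\arraystretch{1.3}
\begin{array}{c|cccc}
k&16&17&18&19\\\hline
m&0\text{ or }1&0&0\text{ or }2&0\text{ or }2\\
\rho&2^{8-s}(1+m)-32&7\cdot2^{5-s}-20&2^{6-s}(3+m)-12&2^{5-s}(5+m)-8
\end{array}\]
In each column, $\rho\ge0$ implies $s\le4$.

\emph{Proof of} (3). As $k-14\le s\le4$, we have $k\le18$. Let $u\in\{u_1,u_2\}$, and apply \eqref{eq:harm} to $P(y)=(y\cdot u)^2-y^2/k$. Write $\Sigma(E)=\sum_{y\in E}(y\cdot u)^2$, so that $\Sigma(R)\ge3$.
\begin{itemize}
\item Let $k=16$. Then $S_2=\varnothing$ by \eqref{eq:count}, and $P(0)=0$, so $\rho=16\,\Sigma(R)\ge48$. Since $s\ge2$, this forces $s=2$ and $m=1$, which is (a).
\item Let $k=17$. Then $s=3$, $\rho=8$ and $|S_{5/2}|=28$. We get
\[\Sigma(S_{5/2})+4\,\Sigma(R)=\big(28\cdot\tfrac52+4\cdot8\big)/17=6,\]
which contradicts $\Sigma(R)\ge3$.
\item Let $k=18$. Then $s=4$, and $\rho\ge6$ forces $m=2$ and $\rho=8$. Also $|S_3|=240$. We get
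\[\Sigma(S_3)+8\,\Sigma(S_1)+16\,\Sigma(R)=(240\cdot3+8\cdot2+16\cdot8)/18=48.\]
Hence $\Sigma(S_3)=\Sigma(S_1)=0$, which is (b).
\end{itemize}

\emph{Proof of} (2). As $k-12\le s\le4$, we have $k=16$ and $s=4$. The table then gives $\delta=0$ and $\rho=0$. These properties are known to characterise $BW_{16}$ \cite{SV94,Que95}. For completeness we include an argument, following Conway's for the Leech lattice \cite[Chapter 12]{CS99}.

The values of $k,s,\rho,m$ determine all the $p_j$. Since $BW_{16}$ satisfies the hypotheses of (2), the lattices $K^*$ and $BW_{16}^*$ have the same theta series. So $K^*$ has $4320=135\cdot32$ vectors of norm $2$. They lie in the nonzero isotropic classes of $A_K$, and a nondegenerate quadratic form on $\bF_2^8$ has at most $135$ of these. By \eqref{eq:par}, some class contains an orthogonal basis $f_1,\dots,f_{16}$ of vectors of norm $2$.

Write $y\in K$ as $\frac12\sum x_if_i$, with $x_i=y\cdot f_i\in\bZ$. Since $f_i\pm f_j\in K$ and $f_i\notin K$, the kernel of $y\mapsto x\bmod2$ is spanned by the $f_i\pm f_j$. It has determinant $2^{18}$, so the image is a code of dimension $5$. Every word lifts to a vector with $x_i\in\{0,\pm1\}$, whose norm is half the weight. So the minimum weight is at least $8$, and we may assume that the code is $C$. The linear form $\frac12\sum x_i\bmod2$ descends to $C$, and it vanishes after we change the signs of suitable $f_i$. Then $K\subset BW_{16}$, and the determinants agree.
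\end{proof}

\section{Trivial action on the discriminant group}\label{sec:trivial}

We keep the notation $N$, $T$, $r$, $a$ of Section \ref{ss:disc}. Parts (1) and (2) of Theorem \ref{thm:lattice} give rows (2) and (4) of Theorem \ref{main}.

\begin{theorem}\label{thm:trivial}
Let $\iota\in O(\Lambda)$ be an involution which acts trivially on $A_\Lambda$, with $N$ admissible. Then $\Lambda_-$ is isometric to $E_8(-2)$ or to $D_{12}^+(-2)$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:disc}, Theorem \ref{thm:lattice} applies to $K=N$, with $k=r$ and $s=(r-a)/2\ge r-12$. If $r\le15$, then $s=0$. So $r\le12$ and $N(1/2)$ is unimodular without vectors of norm $1$. The claim follows from (L3).

If $r\ge16$, then $N\cong BW_{16}$. In this case $T$ has signature $(5,3)$, and the $2$-part of $q_T$ has length $8$ and $\delta=0$. Hence $T(1/2)$ is an even lattice with discriminant group of order $3$. A generator of this group has norm $2/3$ modulo $2$ for the form of $T$, and so norm $1/3$ modulo $1$ for that of $T(1/2)$. Therefore $T(1/2)\oplus A_2$ has a unimodular overlattice of index $3$, which is even because the index is odd. Its signature is $(7,3)$, contradicting (L1).
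\end{proof}

\section{Nontrivial action on the discriminant group}\label{sec:nontrivial}

We now obtain the other four rows of Theorem \ref{main}.

\begin{theorem}\label{thm:nontrivial}
Let $\iota\in O(\Lambda)$ be an involution which acts nontrivially on $A_\Lambda$, with $N$ admissible. Then $\Lambda_-$ is isometric to $E_6(-2)$, $M(-1)$, $G_{12}$ or $G_{16}$.
\end{theorem}

In Section \ref{ss:G} we study the lattice $G$ of Definition \ref{def:G}, and show that it accounts for case (3b) of Theorem \ref{thm:lattice}. The theorem follows in Section \ref{ss:nontrivial}.

\subsection{The lattice \texorpdfstring{$G_{16}$}{G16}}\label{ss:G}

\begin{lemma}\label{lem:G}
The lattice $G$ is admissible, and $q_G$ is the sum of $q_{A_2}$ and a $2$-elementary form of length $8$ with $\delta=1$.
\end{lemma}
\begin{proof}
Write $B=BW_{16}$. The lattice $Y=B+\bZ h$ has determinant $2^6$ and even sublattice $B$. It has no vectors of norm $1$ or $2$, because $B^*$ has minimum $2$ and $B$ has minimum $4$. As $3\nmid\det Y$, we have $h/3\notin Y^*$, so $\bZ h\oplus Y_h$ has index $3$ in $Y$. Thus $\det Y_h=3\cdot2^6$ and $\det G=3\cdot2^8$. The $3$-part of $A_G$ is that of $A_{Y_h}$, which is glued to $h/3$ in $Y$. Its generators have norm $-1/3$ modulo $1$, so it carries the form $q_{A_2}$.

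Over $\bZ_2$ we have $Y=\bZ_2h\oplus Y_h$, and
\[B=\{th+x: t\equiv x^2\bmod2\},\qquad G=\{tc+x: t\equiv x^2\bmod2\},\]
where $t\in\bZ_2$ and $x\in Y_h$. If a vector $tc+x$ lies in $G^*$, then $\frac t3h+x\in B^*$. Hence $\frac{2t}3h+2x\in B$, which gives $2(tc+x)\in G$. So the $2$-part of $q_G$ is $2$-elementary. Its signature is $16-2=14$, so $\delta=1$ by (L1).

The lattice $\bZ c\oplus Y_h$ has no vector of norm $2$, so $G$ has no roots. Suppose that $v\in G$ satisfies $v^2=6$ and $v\cdot G\subset3\bZ$. Since $G$ has index $2$, also $v\cdot(\bZ c\oplus Y_h)\subset3\bZ$. As $|v\cdot c|\le\sqrt6$, we get $v\in Y_h$, and $v/3$ generates the $3$-part of $A_{Y_h}$. Then $Y$ contains one of the vectors $(v\pm h)/3$. These have norm $1$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:G}
Let $N$ be admissible and let $K$ be as in Lemma \ref{lem:K}. If $K$ is as in case \textup{(3b)} of Theorem \ref{thm:lattice}, then $N\cong G$.
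\end{proposition}
\begin{proof}
We have $\det K=2^{10}$ and $\det N=3\cdot2^8$. Choose $c\in S_1$, and put $u=u_1$ and $h=u_1+2u_2$. The vectors $c,u,h$ are pairwise orthogonal, of norms $1,1,3$. None of $u$, $c$, $u+c$ lies in $K$, so $K$ has index $4$ in the integral lattice
\[V:=K+\bZ u+\bZ c=\bZ u\oplus\bZ c\oplus Y',\]
where $Y'$ is the orthogonal complement of $u$ and $c$. Thus $Y'$ has rank $16$ and determinant $2^6$, and it contains $h$. Let $B$ be the even sublattice of $Y'$. Then $Y'=B+\bZ h$ and $\det B=2^8$. The even sublattice of $V$ is $V_0=K+\bZ(u+c)$, and $B=V_0\cap Y'$.

The lattice $B$ has no roots. Indeed, a root $y$ would lie in $K+u+c$. Then $y+u\in K+c=S$ would have norm $3$ and product $1$ with $u$, contrary to (3b).

The lattice $B$ is also $2$-elementary. It is primitive in $V_0$, so every element of $B^*$ is the projection $z'$ of some $z\in V_0^*\subset K^*$. Then
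\[2z'=2z-\big(z\cdot(u+c)\big)(u+c)-\big(z\cdot(u-c)\big)(u-c)\]
lies in $V_0$, and hence in $B$.

By Theorem \ref{thm:lattice}(2) we have $B\cong BW_{16}$, so we may take $Y'$ for the lattice $Y$ of Definition \ref{def:G}. Now $N$ is even and orthogonal to $u$ and $h$. It is therefore contained in the even sublattice $G$ of $\bZ c\oplus Y_h$. The ranks and determinants agree by Lemma \ref{lem:G}, so $N=G$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nontrivial}}\label{ss:nontrivial}

\begin{proof}[Proof of Theorem \ref{thm:nontrivial}]
By Lemmas \ref{lem:disc} and \ref{lem:K}, we obtain a $2$-elementary lattice $K$ without roots, with $u_1,u_2\in K^*$ and
\[k=r+2\le23,\qquad s=(r-a)/2\ge k-14.\]

If $k\le15$, then $s=0$ by Theorem \ref{thm:lattice}(1). So $k\le14$, and $K(1/2)$ is $E_8$, $D_{12}^+$ or $(E_7^2)^+$ by (L3). The complement $N$ of $A_2(2)$ is accordingly $E_6(2)$, $M$ or $G_{12}(-1)$.

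If $k\ge16$, we apply Theorem \ref{thm:lattice}(3). In case (a) we have $r=14$, and $T$ is $2$-elementary with $\delta=0$ and length $a=10=\rank T$. Then $T(1/2)$ is even unimodular of signature $(7,3)$, contradicting (L1). In case (b), Proposition \ref{prop:G} gives $\Lambda_-\cong G_{16}$.
\end{proof}

\section{Existence and uniqueness}\label{sec:exist}

It remains to pass from the coinvariant lattice to the involution. As in \cite{MM25a}, this is an application of Nikulin's gluing theory.

\begin{proof}[Proof of Theorem \ref{main}]
Fix a row of the table. Let $N$ and $T$ be its entries $\Lambda_-$ and $\Lambda_+$ with the forms multiplied by $-1$, so that $N\oplus T$ has signature $(21,3)$.

We claim that $N$ is admissible and that the odd part of $q_N\oplus q_T$ is $q_{A_2}$. In rows (2) and (4), the lattice $N$ has no roots and $A_N$ has no $3$-torsion; the odd part comes from the summand $A_2$ or $E_6(2)$ of $T$. In rows (1), (3) and (5), the lattice $N$ is the complement of $A_2(2)$ in $L(2)$, with $L$ as in (L3). So the odd part of $q_N$ is opposite to that of $q_{A_2(2)}$, that is, it equals $q_{A_2}$. Then $L(2)$ is the lattice $K$ of Lemma \ref{lem:K}, and it has no roots. Row (6) is Lemma \ref{lem:G}.

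The $2$-parts of $q_N$ and $q_T$ are $2$-elementary. By inspection, and by Lemma \ref{lem:G} in the last row, they have the same length and $\delta$, namely
\[(6,0),\quad(8,0),\quad(10,1),\quad(12,1),\quad(12,1),\quad(8,1)\]
in rows (1)--(6). Their signatures add up to $(21-3)-2\equiv0$ modulo $8$, so they are anti-isometric by (L1). Gluing them gives a lattice of signature $(21,3)$ with discriminant form $q_{A_2}$. By (L2) it is $\Lambda(-1)$. The glue group is killed by $2$, so $-\mathrm{id}_N\oplus\mathrm{id}_T$ extends to an involution $\iota$ of $\Lambda$. It has the listed eigenlattices, and the listed action on $A_\Lambda$ by Lemma \ref{lem:disc}. By Theorem \ref{thm:torelli}, it is induced by a symplectic birational involution.

Now let $\iota'\in O(\Lambda)$ be any involution with coinvariant lattice $N(-1)$, and let $T'(-1)$ be its invariant lattice. By Lemma \ref{lem:disc}, $T'$ has the same signature and discriminant form as $T$. The hypotheses of (L2) hold for $T$ in every row; in rows (5) and (6), use $\langle2\rangle^2\oplus\langle-2\rangle\cong U(2)\oplus\langle2\rangle$. So we may identify $T'$ with $T$. The gluing maps of $\iota$ and $\iota'$ then differ by an element of $O(q_T)$, which lifts to some $g\in O(T)$. The isometry $\mathrm{id}_N\oplus g$ extends to the overlattices and conjugates $\iota$ into $\iota'$.

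Finally, by Theorems \ref{thm:torelli}, \ref{thm:trivial} and \ref{thm:nontrivial}, the coinvariant lattice of any symplectic birational involution appears in the table. By the previous paragraph, its action on $\Lambda$ is described by the corresponding row.
\end{proof}

\appendix
\section{Comparison with the lattices of Marquand and Muller}\label{app}

We check here that $M$, $G_{12}$ and $G_{16}$ are the lattices bearing these names in \cite{MM25a}. Nothing above depends on this appendix.

\subsection{The lattice \texorpdfstring{$M$}{M}}
In \cite{Mar23,MM25a}, $M$ is described as an overlattice of $D_9(2)\oplus\langle24\rangle$ of index two. The index should read four: the sublattice has determinant $3\cdot2^{14}$, while the entry $\Lambda_+$ of row (3) forces $A_M\cong(\bZ/2\bZ)^{10}\oplus\bZ/3\bZ$.

An overlattice with this discriminant group is a rescaled integral overlattice of $D_9\oplus\langle12\rangle$ of index $4$. Up to isometry there are two of these. One is $\bZ^9\oplus\langle3\rangle$, which acquires roots on rescaling. The other has cyclic glue group, and consists of the vectors of $D_{12}^+$ whose first three coordinates are equal. This is our $M(1/2)$.

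\subsection{The lattice \texorpdfstring{$G_{12}$}{G12}}
Realise $E_7$ and $A_5$ as usual in the sum zero hyperplanes of $\bR^8$ and $\bR^6$, with coordinates numbered $0,\dots,7$ and $1,\dots,6$. Let $[I]$ be the vector with entries $\frac12$ on $I$ and $-\frac12$ elsewhere, taken in $\bR^8$ if $|I|=4$ and in $\bR^6$ if $|I|=3$. Put $\omega=\frac14(3,-1,-1,-1,-1,3,-1,-1)$. The complement of $A_2$ in $(E_7^2)^+$ is $(E_7\oplus A_5)+\bZ(\omega+[123])$. It has the basis
\begin{gather*}
e_0-e_1,\quad[1237],\quad e_0-e_2,\quad e_0-e_5,\quad e_0-e_3,\quad e_0-e_4,\quad[1234],\\
\omega+[123],\quad-\omega-[124],\quad-\omega-[135],\quad\omega+[245],\quad\omega+[126].
\end{gather*}
The Gram matrix of this basis, multiplied by $-2$, is the matrix $G_{12}$ of \cite[\S6.3]{MM25a}.

\subsection{The lattice \texorpdfstring{$G_{16}$}{G16}}
Number the points of $\bF_2^4$ from $0$ to $15$ by binary expansion. In $\bZ^{16}$, put
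\[x_2=2e_{11}-2e_9,\qquad x_6=2e_6+2e_{11},\qquad x_8=2e_5+2e_{11},\qquad x_9=2e_{12}+2e_{13},\]
and define the other $x_i$ as follows, where a sign stands for $\pm1$.
\begin{verbatim}
      x0   00++ +00+ +0+0 0000        x11  0000 0000 ++-+ -+++
      x1   0000 0000 ++-- --++        x12  +0+0 -0+0 0-0+ 0+0+
      x3   0000 ++-- 0000 --++        x13  +00+ -00- +00- -00+
      x4   00-- 00++ 00++ 00--        x14  -0-0 0+0+ 0+0- -0+0
      x5   0-0- 0-0+ 0+0- 0-0-        x15  -00- 0-+0 0++0 +00-
      x7   0000 0000 -+++ +---        x16  0000 0+0- +00- --00
      x10  +0+0 0+0- 0-0+ +0+0
\end{verbatim}
Let $b_i=x_i/\sqrt2$. Then $h=b_0$ is a vector of norm $3$ in $BW_{16}^*$, orthogonal to $b_1,\dots,b_{16}$. The vectors $b_1,\dots,b_{15}$ and $b_{16}-h$ lie in $BW_{16}$. Hence $b_1,\dots,b_{15},\,b_{16}+c$ lie in $G$. The negative of their Gram matrix is the matrix $G_{16}$ of \cite[\S6.3]{MM25a}. Its determinant is $768=\det G$, so these vectors form a basis of $G$.

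\end{document}
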